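\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title[HQC mappings between Lyapunov domains in space]{HQC mappings between Lyapunov domains in space need not be co-Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65, 31B05}
\keywords{Harmonic maps, quasiconformal maps, bi-Lipschitz maps, Lewy's theorem, Lyapunov domains}

\begin{abstract}
Bo\v zin and Mateljevi\'c proved that harmonic quasiconformal (hqc) mappings of the disk onto Lyapunov domains are co-Lipschitz. We show that this fails in every dimension $n\ge16$, by constructing an hqc homeomorphism of $\R^n$ which is a homogeneous polynomial of degree five. So Lewy's theorem for hqc mappings, recently proved in $\R^3$ by Kalaj and Zhu, also fails in these dimensions. We then prove the lower bound, with the best exponent, which replaces the co-Lipschitz property in all dimensions.
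\end{abstract}
\maketitle

\section{Introduction}

Our setting, denoted by $(\Omega_{hqc})$, is the following: $\Omega$ and $D$ are bounded domains in $\R^n$, $n\ge2$, and $h:\Omega\to D$ is a harmonic $K$-qc homeomorphism. A smooth homeomorphism is called $K$-qc here if $\Lambda_h\le K\lambda_h$ everywhere, where $\Lambda_h$ and $\lambda_h$ are the largest and the smallest singular value of $Dh$. It is co-Lipschitz (co-Lip) if $|h(x)-h(y)|\ge c|x-y|$ for some $c>0$.

\begin{definition}[Dini and Lyapunov domains]
Let $\omega>0$ be an increasing concave $C^1$ function on $(0,\infty)$ with $\int_0^1\omega(t)\,dt/t<\infty$. A bounded domain $D$ satisfies the \emph{exterior Dini condition} if, for some such $\omega$ and some $r_0>0$, each boundary point can be moved to $0$ by an isometry so that
\[
D\cap B(0,2r_0)\subset\{w_n>-|w|\omega(|w|)\}.
\]
It is a \emph{Dini domain} if moreover it is a $C^1$ domain and, in the same coordinates, contains $\{w_n>|w|\omega(|w|)\}\cap B(0,2r_0)$. Lyapunov (that is, $C^{1,\mu}$) domains are Dini domains, with $\omega(t)=ct^\mu$.
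\end{definition}

Bo\v zin and Mateljevi\'c \cite{BM} showed that $h$ is co-Lip when $\Omega$ is the unit disk and $D$ is a Lyapunov domain. By recent work of Kalaj, Zhong and Zhu, recalled in Section~\ref{s2}, the same holds for Dini domains in dimensions two and three. This leaves the following problem.

\medskip
\noindent{\bf Question 1.} Let $n\ge4$. Is every hqc mapping of the unit ball $\B^n$ onto a Lyapunov domain co-Lip? Is its Jacobian at least free of zeros?
\medskip

Our main result answers both parts in the negative.

\begin{theorem}\label{main}
For every $n\ge16$ there is a quasiconformal homeomorphism $P$ of $\R^n$ whose coordinates are homogeneous harmonic polynomials of degree $5$. It maps $\B^n$ onto a domain with real-analytic boundary, and $DP(0)=0$. In particular, $P$ is not co-Lip on $\B^n$.
\end{theorem}

Polynomials of this kind determine exactly how much of the planar theorem survives. Let $\nu(n,K)$ be the largest degree of a homogeneous harmonic polynomial $K$-qc homeomorphism of $\R^n$. It is an odd integer in $[1,K]$ (Proposition~\ref{hom}). Write $d_\Omega(x)=\operatorname{dist}(x,\partial\Omega)$. Recall that $D$ is quasiconvex if any $w,w'\in D$ can be joined in $D$ by a curve of length at most $C|w-w'|$.

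\begin{theorem}\label{lower}
Assume $(\Omega_{hqc})$. Let $\Omega$ be a Dini domain, and let $D$ be quasiconvex and satisfy the exterior Dini condition (for instance, let $D$ be Lyapunov, Dini or convex). Put $\nu=\nu(n,K)$.
\begin{itemize}
\item[(I)] There is $c=c(h)>0$ such that
\[
|h(x)-h(y)|\ge c\,|x-y|\,\min\Big\{1,\frac{|x-y|}{d_\Omega(x)}\Big\}^{\nu-1},\qquad x,y\in\Omega .
\]
In particular, $h^{-1}$ is H\"older continuous with exponent $1/\nu$.
\item[(II)] For no $n$ and $K$ can $\nu$ be replaced by a smaller number, even if $\Omega=\B^n$ and $\partial D$ is real-analytic.
\item[(III)] If $n\le3$ or $K<3$, then $\nu=1$ and $h$ is co-Lip. If $n\ge16$ and $K$ is large, then $\nu\ge5$.
\end{itemize}
\end{theorem}

The case $n=2$ contains the theorem of \cite{BM}. The proof of Theorem~\ref{main} has three ingredients.
\begin{itemize}
\item[(S-1)] It suffices to find a map which is harmonic in some of the variables.
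\item[(S-2)] We split $\R^{16}$ into three quaternionic blocks and multiply each block by a large harmonic quaternion depending on the others. These terms dominate the corrections needed to make the whole map harmonic. The dependence runs around a cycle of odd length, and this gives the Jacobian the right sign.
\item[(S-3)] Any number of variables can then be added by means of a Schur complement.
\end{itemize}

\begin{remark}
We do not settle Question 1 for $4\le n\le15$, and we do not claim that $16$ is the least possible dimension.
\end{remark}

Section~\ref{s2} contains earlier results and notation. Theorem~\ref{main} is proved in Section~\ref{s3} and Theorem~\ref{lower} in Section~\ref{s4}. In Section~\ref{s5} we show that critical points of arbitrarily high order occur.

\section{Background}\label{s2}

By Lewy's theorem \cite{L}, an injective planar harmonic mapping has nonvanishing Jacobian. Wood \cite{W} showed that this is false for $n\ge3$, but his example is not quasiconformal. Pavlovi\'c \cite{P} proved that hqc self-mappings of the disk are bi-Lipschitz. For Lipschitz estimates in space see Astala and Manojlovi\'c \cite{AM} and Gjokaj and Kalaj \cite{GK}.

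The known co-Lip estimates in space all rest on excluding zeros of the Jacobian. Bo\v zin and Mateljevi\'c \cite{BM2} observed that blowing up at such a zero gives a homogeneous harmonic qc polynomial map of odd degree at least three. They deduced that hqc mappings of $\B^n$ onto convex domains with dilatation less than $3^{n-1}$ are co-Lip. Kalaj proved that an hqc mapping of $\B^n$ onto a Dini-smooth domain is bi-Lipschitz provided that it is a local diffeomorphism. See \cite[Section 7]{ZW} for this statement, and Kalaj and Zhong \cite{KZo} for boundary estimates with Dini-smooth source. The work closest to ours is the following theorem, whose authors leave the case $n\ge4$ open.

\begin{theorem}[Kalaj and Zhu \cite{KZ}]\label{KZ}
A nonconstant sense-preserving harmonic quasiregular mapping of a domain in $\R^3$ into $\R^3$ has positive Jacobian everywhere.
\end{theorem}

\subsection{Notation}
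We write $a\preceq b$ if $a\le Cb$ with a constant $C$, and $a\approx b$ if $a\preceq b\preceq a$. By $\HH=\R^4$ we denote the quaternions, with units $1,i,j,k$ and Euclidean inner product $\ip\cdot\cdot$. Quaternions act on $\HH^p$ by left multiplication. For $\lambda,\lambda'\in\HH$ and $v,w\in\HH^p$,
\begin{equation}\label{quat}
\ip{\lambda v}{\lambda w}=|\lambda|^2\ip vw,\qquad \ip{\lambda v}{\lambda'v}=\ip\lambda{\lambda'}|v|^2 .
\end{equation}
If $u$ is purely imaginary, then $Zu\bar Z$ and $\bar ZuZ$ are purely imaginary. They are harmonic in $Z\in\HH$, because $u-iui-juj-kuk=4\re u$.

\subsection{Distortion estimates}
We use two standard facts about $K$-qc homeomorphisms $h:\Omega\to D$ of bounded domains.
\begin{itemize}
\item[(Q1)] On each ball $B(x,d_\Omega(x)/2)$ the map $h$ is $\eta$-quasisymmetric, that is,
\[
|h(a)-h(b)|\le\eta\big(|a-b|/|a-b'|\big)\,|h(a)-h(b')|,
\]
where the homeomorphism $\eta$ of $[0,\infty)$ depends only on $n,K$ \cite[Theorem 11.14]{H}. A nonconstant locally uniform limit of such maps satisfies the same inequality, and so is injective.
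\item[(Q2)] There is $c_1=c_1(n,K)\in(0,1)$ such that $|h(y)-h(x)|\le c_1d_D(h(x))$ implies $|y-x|<d_\Omega(x)/4$. This is \cite[Theorem 18.1]{V} applied to $h^{-1}$.
\end{itemize}

\subsection{Homogeneous mappings}
A homogeneous polynomial map $P:\R^n\to\R^n$ is called \emph{regular} if $DP(x)$ is invertible for all $x\ne0$. This is an open condition on the coefficients.

\begin{proposition}\label{hom}
Let $P$ be a homogeneous polynomial map of degree $d\ge1$.
\begin{itemize}
\item[(I)] If $n\ge3$ and $P$ is regular, then $P$ is a qc homeomorphism of $\R^n$.
\item[(II)] If $P$ is a $K$-qc homeomorphism, then $P$ is regular, $P(\B^n)$ has real-analytic boundary, $d$ is odd, and $d\le K$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Euler's identity $DP(x)x=d\,P(x)$.

(I) The identity shows that $P\ne0$ on $S^{n-1}$ and that $P/|P|$ is a local diffeomorphism of $S^{n-1}$. The sphere is simply connected, so $P/|P|$ is a diffeomorphism, and $P$ is a homeomorphism. The ratio $\Lambda_P/\lambda_P$ is continuous off the origin and constant on rays, hence bounded.

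(II) If $DP(x)$ is singular, then $DP(x)=0$, so $P(x)=0$ and $x=0$. This gives the first two claims. Injectivity forces $d$ to be odd. At some point of the sphere the diffeomorphism $P/|P|$ has Jacobian of modulus at most $1$. There $\Lambda_P\lambda_P^{n-1}\le|\det DP|\le d|P|^n$ and $\Lambda_P\ge d|P|$. Hence $\lambda_P\le|P|$ and $K\ge d$.
\end{proof}

\section{Main result}\label{s3}

\subsection{Auxiliary results}
A \emph{partial Laplacian} is an operator $L=\sum_{a\in I}\partial_a^2$ with $\emptyset\ne I\subset\{1,\dots,n\}$. The coordinates indexed by $I$ are called \emph{active}. If a polynomial $u$ does not depend on the active coordinate $x_a$, then its \emph{completion in $x_a$},
\begin{equation}\label{compl}
\sum_{l\ge0}\frac{(-1)^l}{(2l)!}\,x_a^{2l}L^lu,
\end{equation}
is a polynomial annihilated by $L$.

\begin{lemma}\label{partial}
If a regular map $P$ of $\R^n$ is annihilated by a partial Laplacian $L$, then there is a harmonic regular map of $\R^n$ of the same degree.
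\end{lemma}

\begin{proof}
Let $L_s=L+s\sum_{a\notin I}\partial_a^2$ and fix $b\in I$. Expanding in powers of $x_b$, we see that $L_sP_s=0$ has a unique polynomial solution with the same Cauchy data on $\{x_b=0\}$ as $P$. It is homogeneous of the same degree, its coefficients are polynomials in $s$, and $P_0=P$. So $P_s$ is regular for small $s>0$. Substituting $\sqrt s\,x_a$ for each inactive coordinate $x_a$ makes it harmonic.
\end{proof}

Write $Y\in\HH$ as $Y=z+yj$ with $z,y\in\mathbb C$, and set
\[
F(Y)=|z|^6+|y|^6+\tfrac1{200}|Y|^6,\qquad g_m(Y)=|y|^mi+z^mj\quad(m=2,4).
\]
The Hessian $D^2F(Y)$ is positive definite for $Y\ne0$. The $g_m$ are purely imaginary, and $|g_m|^2=|z|^{2m}+|y|^{2m}$. The function $F$ is chosen so that its level sets are close to those of $|g_m|$. The next lemma makes use of this.

\begin{lemma}\label{convex}
There is $\kappa\in(0,1)$ with the following property. Let $e,\lambda\in\HH$ and $\alpha\ge0$ satisfy $|e|=1$, $(\alpha,\lambda)\ne(0,0)$ and $\re\lambda\ge-\kappa|\lambda|$. Then the operator $\alpha D^2F(e)+\lambda$ is invertible, and the solution $w$ of
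\begin{equation}\label{eqw}
(\alpha D^2F(e)+\lambda)w=-4\lambda e
\end{equation}
satisfies
\begin{equation}\label{ell}
\ell_4(w)<\tfrac14,\qquad 2\ell_4(w)-\ell_2(w)<1,
\end{equation}
where $\ell_m$ is the differential of $\log|g_m|$ at $e$.
\end{lemma}

\begin{proof}
We may assume that $\alpha+|\lambda|=1$. The conclusions are open conditions, so by compactness it suffices to treat $\re\lambda\ge0$. Put $S=D^2F(e)$. The operator $\alpha S+\lambda$ has positive definite symmetric part if $\alpha>0$, and equals $\lambda\neq0$ otherwise. So it is invertible.

We claim that $\ip{Sw}{w+4e}\le0$. If $\alpha=0$, then $w=-4e$. If $\alpha>0$, take the inner product of $\alpha Sw=-\lambda(w+4e)$ with $w+4e$. Thus $w'=w+2e$ satisfies
\[
\ip{Sw'}{w'}\le4\ip{Se}e=120F(e).
\]
Write $e=z+yj$ and $w'=z'+y'j$. Put $u=|z|^2$, $v=|y|^2$, $p=\ip z{z'}$ and $p'=\ip y{y'}$. Then $\ip{Sw'}{w'}\ge30(up^2+vp'^2)$. Also $F(e)\le1.02(u^3+v^3)$, since $u+v=1$. Hence
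\begin{equation}\label{ellipse}
up^2+vp'^2\le4.08\,(u^3+v^3).
\end{equation}
Moreover,
\[
\ell_4(w)=4\,\frac{u^3p+v^3p'}{u^4+v^4}-8,\qquad \ell_2(w)=2\,\frac{up+vp'}{u^2+v^2}-4 .
\]
If $uv\ne0$, define $a,b$ by $p=au+bv^{3/2}u^{-1/2}$ and $p'=av-bu^{3/2}v^{-1/2}$. Then \eqref{ellipse} reads $a^2+b^2\le4.08$, and
\[
\ell_4(w)=4a+4\delta_4b-8,\qquad \ell_2(w)=2a-2\delta_2b-4,
\]
where, with $\chi=(u-v)/\sqrt{uv}$,
\[
\delta_4=\frac{\chi}{\chi^4+4\chi^2+2},\quad|\delta_4|\le\frac1{\sqrt{32}},\qquad
\delta_2=\frac\chi{\chi^2+2},\quad|\delta_2|\le\frac1{\sqrt8}.
\]
If $uv=0$, the same formulas for $\ell_m(w)$ hold with $b=0$ and $a^2\le4.08$. Since $(4\delta_4)^2\le1/2$ and $(8\delta_4+2\delta_2)^2\le9/2$, the Cauchy--Schwarz inequality gives
\begin{align*}
\ell_4(w)&\le\sqrt{16.5\cdot4.08}-8=\sqrt{67.32}-8<\tfrac14,\\
2\ell_4(w)-\ell_2(w)&\le\sqrt{40.5\cdot4.08}-12=\sqrt{165.24}-12<1.\qedhere
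\end{align*}
\end{proof}

Fix this $\kappa$. For $X=(X',X'')\in\HH^2$ put $q=\overline{X'}X''$ and
\begin{gather*}
\xi_1=qi\bar q,\qquad\xi_2=qj\bar q,\qquad\xi_3=qk\bar q,\\
R=|X'|^4+|X''|^4-3|X'|^2|X''|^2,\qquad\phi=\xi_1+\kappa R .
\end{gather*}
These are harmonic quartic polynomials on $\R^8$: the $\xi_l$ are harmonic in $X'$ and in $X''$ separately, and for $R$ one uses $\Delta|X'|^4=24|X'|^2$ and $\Delta|X'|^2=8$. We have $R\ge-|q|^2$, and $R=|X|^4$ where $q=0$. Therefore
\begin{equation}\label{phi}
\phi(X)\ne0\ \text{ for }X\ne0,\qquad \re\phi\ge-\kappa|\phi| .
\end{equation}
Each of these quartics $f$ satisfies $f(\lambda X)=|\lambda|^4f(X)$ for $\lambda\in\HH$. So for a unit vector $e\in\HH^2$,
\begin{equation}\label{inv}
Df(e)w=4\ip ew f(e)\qquad\text{whenever }w\in\HH e .
\end{equation}

\subsection{The mapping in dimension sixteen}\label{ss16}
Write $x=(X,Y,Z)\in\HH^2\times\HH\times\HH=\R^{16}$ and $(r_1,r_2,r_3)=(|X|,|Y|,|Z|)$. Let
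\[
L=\Delta_X+\Delta_z+\Delta_Z ,
\]
so that only $y$ is inactive. Let $T$ be large and $\varepsilon=T^{-6}$. Define $Q=(Q_1,Q_2,Q_3)$ by
\begin{align*}
Q_1&=\Big(r_1^4+5r_3^4+Z\big(Tr_1^2\,i+T^2g_2(Y)\big)\bar Z+\varepsilon r_2^4\Big)X,\\
Q_2&=\nabla F(Y)+\big(T\phi(X)+\varepsilon r_3^4\big)Y,\\
Q_3&=\big(r_3^4+T^5g_4(Y)+\varepsilon r_1^4\big)Z .
\end{align*}
The terms containing $g_2$, $\phi$ and $g_4$ are annihilated by $L$. We correct the others as follows.
\begin{itemize}
\item[(a)] Add $-(6r_1^2r_3^2+5T|z|^2Zi\bar Z)X$ to $Q_1$. Since $\Delta_X(r_1^2X)=20X$ and $\Delta_X(r_1^4X)=48r_1^2X$, both $(r_1^4-6r_1^2r_3^2+5r_3^4)X$ and $(r_1^2-5|z|^2)Zi\bar ZX$ are annihilated by $L$.
\item[(b)] Complete $\nabla F(Y)$ in a coordinate of $X$, and $r_3^4Z$ in a coordinate of $z$.
\item[(c)] Each real component of $\varepsilon r_2^4X$, $\varepsilon r_3^4Y$, $\varepsilon r_1^4Z$ contains just one coordinate of $X$, $Y$, $Z$ respectively. Complete it in a different active coordinate of that same block.
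\end{itemize}
The result is a homogeneous quintic map $P=P_T$ with $LP=0$.

For use in Subsection~\ref{ssn} we prove a little more than regularity. Let $\Gamma(X,Y,Z)=(X,\varepsilon Y,\varepsilon Z)$. For $\tau\ge0$ put
\begin{align*}
\mu_1&=r_1^4+r_3^4+Tr_1^2r_3^2+T^2r_2^2r_3^2+\tau+\varepsilon r_2^4,\\
\mu_2&=r_2^4+Tr_1^4+\varepsilon(r_3^4+\tau),\\
\mu_3&=r_3^4+T^5r_2^4+\varepsilon(r_1^4+\tau).
\end{align*}
These numbers are positive for $x\ne0$. When $r_1r_2r_3\ne0$, write $x=(r_1e_1,r_2e_2,r_3e_3)$ and define the normalized differential $\A=\A(T,x,\tau)$ by
\begin{equation}\label{defA}
(\A w)_l=\frac1{\mu_lr_l}\Big[(DP(x)+\tau\Gamma)(r_1w_1,r_2w_2,r_3w_3)\Big]_l,\qquad l=1,2,3 .
\end{equation}

\begin{theorem}\label{core}
For all large $T$, the matrices $\A$ and $\A^{-1}$ are bounded independently of $T,x,\tau$. Moreover $DP(x)+\tau\Gamma$ is invertible for all $x\ne0$ and $\tau\ge0$. In particular, $P$ is regular.
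\end{theorem}

\begin{proof}
We have $\det(DP+\tau\Gamma)=\mu_1^8\mu_2^4\mu_3^4\det\A$. A uniform lower bound for $|\det\A|$ therefore gives the second claim, by continuity also where $r_1r_2r_3=0$.

A monomial in $P_l$ with coefficient $c$ and degrees $d_1,d_2,d_3$ in $X,Y,Z$ contributes $O\big(|c|r_1^{d_1}r_2^{d_2}r_3^{d_3}/(\mu_lr_l)\big)$ to $\A$. So the contribution of $Q$ and $\tau\Gamma$ is bounded. The corrections (a)--(c) contribute to the three rows at most constant multiples of
\begin{gather*}
\frac{r_1^2r_3^2+Tr_2^2r_3^2+\varepsilon r_1^2r_2^2+\varepsilon r_1^4}{\mu_1},\qquad
\frac{r_1^2r_2^2+r_1^4+\varepsilon r_2^2r_3^2+\varepsilon r_2^4}{\mu_2},\\
\frac{r_2^2r_3^2+r_2^4+\varepsilon r_1^2r_3^2+\varepsilon r_3^4}{\mu_3}.
\end{gather*}
By the inequality of arithmetic and geometric means, all three are $O(T^{-1/2})$.

Thus $\A$ is bounded, and it suffices to prove the following: \emph{every limit $\A^\infty$ of matrices $\A(T,x,\tau)$, along a sequence with $T\to\infty$ and arbitrary $x,\tau$, is injective.} In computing $\A^\infty$ we may replace $P$ by $Q$. We pass to a subsequence along which $e_1,e_2,e_3$ and all bounded ratios below converge. Put $\rho_l=\ip{e_l}{w_l}$.

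\smallskip
\emph{Step 1. The diagonal blocks are invertible.}
Write $Q_1+\tau X=M(x)X$ with $M(x)\in\HH$. Since $\ip i{g_2}\ge0$, we have $|M|\approx\mu_1$. The first row of $\A^\infty$ is $Cw_1+C'e_1$. Here $C=\lim M/\mu_1\ne0$, and $C'\in\HH$ is the limit of $\mu_1^{-1}DM(x)(r_1w_1,r_2w_2,r_3w_3)$. By \eqref{quat},
\begin{equation}\label{row1}
(\A^\infty w)_1=0\quad\Longrightarrow\quad w_1\in\HH e_1\ \text{ and }\ |C|^2\rho_1+\ip C{C'}=0 .
\end{equation}
If $w_2=w_3=0$, then $C'=\rho_1C''$, where $\ip C{C''}\ge0$ because $|M|$ increases with $r_1$. In that case \eqref{row1} gives $\rho_1=0$, and then $w_1=0$. So the first diagonal block is invertible.

The third block is $w_3\mapsto(\alpha+\beta+\gamma g_4(e_2))w_3+4\alpha\rho_3e_3$ with $\alpha,\beta,\gamma\ge0$ and $\alpha+\beta+\gamma=1$, and the same argument applies. The second block has the form $\alpha D^2F(e_2)+\beta+\gamma\phi(e_1)$, with another such triple. It is invertible by \eqref{phi} and Lemma~\ref{convex} with $\lambda=\beta+\gamma\phi(e_1)$.

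\smallskip
\emph{Step 2. The cases in which a term with $\varepsilon$ survives.}
The off-diagonal blocks satisfy
\begin{align*}
\|\A_{12}\|&\preceq(T^2r_2^2r_3^2+\varepsilon r_2^4)/\mu_1,&
\|\A_{13}\|&\preceq r_3^2(r_3^2+Tr_1^2+T^2r_2^2)/\mu_1,\\
\|\A_{21}\|&\preceq Tr_1^4/\mu_2,&\|\A_{23}\|&\preceq\varepsilon r_3^4/\mu_2,\\
\|\A_{31}\|&\preceq\varepsilon r_1^4/\mu_3,&\|\A_{32}\|&\preceq T^5r_2^4/\mu_3 .
\end{align*}
In particular $\|\A_{23}\|\|\A_{32}\|\preceq\varepsilon T^5\to0$, so one of $\A^\infty_{23},\A^\infty_{32}$ vanishes. We show that in each of the following cases $\A^\infty$ is block triangular for a suitable order of the blocks, and hence invertible.
\begin{itemize}
\item[(i)] $\mu_1\preceq\varepsilon r_2^4$. Then $r_1^4+r_3^4\preceq\varepsilon r_2^4$, so $\A^\infty_{21}$, $\A^\infty_{23}$ and $\A^\infty_{31}$ vanish.
\item[(ii)] $\mu_3\preceq\varepsilon(r_1^4+\tau)$. Then $r_2^4+r_3^4\preceq\varepsilon\mu_1$, so $\A^\infty_{12}$ and $\A^\infty_{13}$ vanish.
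\item[(iii)] $\mu_2\preceq\varepsilon(r_3^4+\tau)$. Then $r_1^4+r_2^4\preceq\varepsilon(r_3^4+\tau)\le\varepsilon\mu_1$. Since $T^2\sqrt\varepsilon\to0$, we get $\A^\infty_{12}=0$. If $r_3^4/(r_3^4+\tau)\to0$, then also $\A_{13}^\infty=0$. Otherwise $r_1^4+r_2^4\preceq\varepsilon r_3^4$, and $\A^\infty_{31}$ and $\A^\infty_{32}$ vanish.
\end{itemize}

\smallskip
\emph{Step 3. The main case.}
If none of (i)--(iii) holds, all terms containing $\varepsilon$ disappear in the limit. Let $\A^\infty w=0$. By \eqref{row1} and \eqref{inv}, the second and third rows read
\begin{gather}
\big(\alpha D^2F(e_2)+\lambda\big)w_2=-4\rho_1\lambda e_2,\label{row2}\\
\big(\alpha'+\gamma'g_4(e_2)\big)w_3+\big(4\alpha'\rho_3+\gamma'Dg_4(e_2)w_2\big)e_3=0,\label{row3}
\end{gather}
where $\alpha=\lim r_2^4/\mu_2$, $\lambda=(1-\alpha)\phi(e_1)$, $\alpha'=\lim r_3^4/\mu_3$ and $\gamma'=1-\alpha'$.

If $\rho_1=0$, then Step 1 gives in turn $w_2=0$, $w_3=0$ and $w_1=0$. It remains to exclude $\rho_1=1$. In that case \eqref{row2} is \eqref{eqw}, so the numbers $\ell_m=\ell_m(w_2)$ satisfy \eqref{ell}. From now on $g_m$ and $Dg_m$ are evaluated at $e_2$. The inner product of \eqref{row3} with $(\alpha'+\gamma'g_4)e_3$ gives
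\begin{equation}\label{rho3}
\rho_3=-\theta\ell_4>-\tfrac14,\qquad\text{where }\ \theta=\frac{\gamma'^2|g_4|^2}{5\alpha'^2+\gamma'^2|g_4|^2}\in[0,1].
\end{equation}
Let $a_0,a_1,a_3,b_1,b_2$ be the limits of
\[
\tau/\mu_1,\quad r_1^4/\mu_1,\quad5r_3^4/\mu_1,\quad Tr_1^2r_3^2/\mu_1,\quad T^2r_2^2r_3^2/\mu_1 .
\]
Then $C=a_0+a_1+a_3+e_3u\bar e_3$ with $u=b_1i+b_2g_2$. Differentiating $|M|^2$, we find that \eqref{row1} becomes $U+V=0$, where
\begin{align*}
U&=(a_0+a_1+a_3)\big(a_0+5a_1+(1+4\rho_3)a_3\big),\\
V&=(1+2\rho_3)|u|^2+\ip u{2b_1i+b_2Dg_2\,w_2}.
\end{align*}
By \eqref{rho3}, $U\ge0$, with equality only if $\re C=0$. Since $C\ne0$, we reach a contradiction once we show that $V>0$ whenever $u\ne0$.

If $b_2=0$, then $V=(3+2\rho_3)|u|^2>0$.

Let $b_2>0$. Then $r_3^2\preceq T^2r_2^2$, so $r_3^4/\mu_3\preceq1/T$. Hence $\alpha'=0$ and $\rho_3=-\ell_4$. If $b_1=0$, then $V=(1-2\ell_4+\ell_2)|u|^2>0$ by \eqref{ell}. If $b_1>0$, then $Tr_2^2\preceq r_1^2$. Hence $\alpha=0$, $w_2=-4e_2$, $\rho_3=16$ and $Dg_2\,w_2=-8g_2$. So
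\[
V=33|u|^2+\ip u{2b_1i-8b_2g_2}=25|u|^2+10b_1\ip ui>0 .\qedhere
\]
\end{proof}

\subsection{Passage to higher dimensions}\label{ssn}
For $t\in\R^p$ let $S(t)=|t|^4I+4|t|^2tt^{\top}$ be the differential of $|t|^4t$.

\begin{lemma}\label{ext}
Let $T$ be as in Theorem~\ref{core}. Let $E(x)\in\R^p$, $N(x):\R^p\to\R^{16}$ and $G(x):\R^p\to\R^p$ be homogeneous polynomials in $x\in\R^{16}$ of degrees $5,4,4$, annihilated by $L$. Put
\[
\Sigma=G-DE\,(DP)^{-1}N,
\]
and suppose that $\Sigma(x)+S(t)$ is invertible for $|x|=1$ and all $t$. Then for small $\delta>0$ the quintic map
\[
\widetilde P(x,t)=\big(P(x)+\delta N(x)t+\delta^2|t|^4\Gamma x,\ \ \delta^{-1}E(x)+G(x)t+|t|^4t\big)
\]
of $\R^{16+p}$ is regular, and $L\widetilde P=0$.
\end{lemma}

\begin{proof}
As $L$ acts only on $x$, we have $L\widetilde P=0$. For $x=0$ and $t\ne0$ the differential is $\operatorname{diag}(\delta^2|t|^4\Gamma,S(t))$, which is invertible. So let $|x|=1$. By compactness,
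\begin{equation}\label{res}
\|(DP+\tau\Gamma)^{-1}\|\preceq(1+\tau)^{-1},\qquad\|(\Sigma+S(t))^{-1}\|\preceq(1+|t|^4)^{-1},
\end{equation}
where constants may now depend on $T$. Take $\tau=\delta^2|t|^4$. The upper left block of $D\widetilde P$ is $A=DP+\tau\Gamma+O(\delta|t|)$, and $\delta|t|\le\sqrt\delta\,(1+\tau)$. So for small $\delta$ it is invertible, with
\[
A^{-1}=O(1),\qquad A^{-1}-(DP)^{-1}=O(\delta(1+|t|^4)).
\]
Its Schur complement is
\[
G+S(t)-\big(DE+O(\delta|t|)\big)A^{-1}\big(N+O(\delta|t|^3)\big)=\Sigma+S(t)+O\big(\delta(1+|t|^4)\big).
\]
By \eqref{res} this is invertible for small $\delta$, uniformly in $x$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{partial} and Proposition~\ref{hom}, it suffices to find a regular quintic map annihilated by a partial Laplacian. For $n=16$ this is Theorem~\ref{core}. For $n=16+p$ we verify the hypothesis of Lemma~\ref{ext}.

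Write $t=(t',t'')\in\R^p=W\oplus\HH^l$, where $W$ is a real subspace of $\HH$. Let $\pi:\HH\to W$ be the orthogonal projection. Complete $(r_2^2+r_3^2)^2$ in a coordinate of $X$ and add a large multiple of $R$. This gives a quartic $g$ with $Lg=0$ which is positive on $\{q=0\}\setminus\{0\}$. With a small $\sigma>0$ to be chosen, set
\[
E=\big(-\pi(\xi_3Y),0\big),\qquad Nt=(0,T\xi_2t',0),\qquad Gt=\sigma g\,t+(0,\xi_1t'').
\]
All three are annihilated by $L$. Let $\psi=\xi_3\phi^{-1}\xi_2$, extended continuously by $0$ where $X=0$. We claim that
\begin{equation}\label{schur}
-DE\,(DP)^{-1}Nt\longrightarrow(\pi(\psi t'),0)\quad\text{as }T\to\infty,\text{ uniformly for }|x|=|t|=1 .
\end{equation}
By continuity it is enough to consider convergent sequences of $(x,t)$ with $r_1r_2r_3\ne0$. Write $(DP)^{-1}Nt=r_2^{-1}(r_1w_1,r_2w_2,r_3w_3)$. Then, with $\tau=0$,
\[
\A w=\big(0,\ Tr_1^4\mu_2^{-1}\xi_2(e_1)t',\ 0\big).
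\]
So $w$ is bounded by Theorem~\ref{core}. The first component of the left side of \eqref{schur} equals
\begin{equation}\label{val}
r_1^4\,\pi\big(\xi_3(e_1)w_2+(D\xi_3(e_1)w_1)e_2\big).
\end{equation}
If $r_1\to0$, both sides of \eqref{schur} tend to $0$. Otherwise $Tr_1^4/\mu_2\to1$, and we pass to a limit along a subsequence. By \eqref{row1}, the limit satisfies $w_1\in\HH e_1$. By \eqref{inv}, the second row becomes $\phi(e_1)(w_2+4\rho_1e_2)=\xi_2(e_1)t'$, and \eqref{val} tends to
\[
r_1^4\,\pi\big(\xi_3(e_1)(w_2+4\rho_1e_2)\big)=\pi(\psi t').
\]
This proves \eqref{schur}.

Thus $\Sigma$ converges uniformly on the unit sphere to $\Sigma^\infty=\Sigma_0+\sigma gI$, where $\Sigma_0t=(\pi(\psi t'),\xi_1t'')$. Now $\phi^{-1}=(\kappa R-\xi_1)/|\phi|^2$, the product $\xi_3\xi_2$ is purely imaginary, and $\xi_3\xi_1\xi_2=-|q|^6$. Hence
\[
\re\psi=|q|^6/|\phi|^2 .
\]
So $\ip{\Sigma_0t}t\ge0$ everywhere, and $\Sigma_0$ is invertible where $q\ne0$.

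On the compact set $\{|x|=1,\ g\le0\}$ we have $q\ne0$. There $\Sigma_0+S(t)$ is invertible for all $t$, since $S(t)$ is positive definite for $t\ne0$. Its inverse is bounded, by compactness and because $S(t)\ge|t|^4I$. Fix $\sigma$ so small that $\Sigma^\infty+S(t)$ is still invertible on this set. Where $g>0$, the matrix $\Sigma^\infty+S(t)$ has positive definite symmetric part. So it is invertible for all $|x|=1$ and all $t$, again with bounded inverse. By uniform convergence, $\Sigma+S(t)$ is invertible for large $T$, and Lemma~\ref{ext} applies.
\end{proof}

\section{Proof of the sharp lower bound}\label{s4}

We begin with the boundary estimate. For Dini-smooth targets, estimates of this type are due to Kalaj and to Kalaj and Zhong \cite{KZo}. We give a short proof under the exterior condition alone. The idea of composing $h$ with a barrier and using Hopf's lemma goes back to Kalaj \cite{K}.

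\begin{proposition}\label{dist}
Under the hypotheses of Theorem~\ref{lower}, $d_\Omega(x)\preceq d_D(h(x))$ on $\Omega$.
\end{proposition}

\begin{proof}
We may use the same $\omega$ and $r_0$ for both domains. With $A=48nK^2$ put
\[
\Psi(w)=4\int_0^{|w|}\omega(t)\,dt,\qquad\chi_\pm(s)=s\pm A\int_0^s\!\!\int_0^{s'}\frac{\omega(t)}t\,dt\,ds' .
\]
For $r=|w|$, concavity gives $2r\omega(r)\le\Psi\le4r\omega(r)$ and $\|D^2\Psi\|\le4\omega(r)/r$. Decrease $r_0$ so that $\omega(2r_0)\le1/8$ and $1/2\le\chi_\pm'\le3/2$ on $(0,4r_0)$.

Fix $b\in\partial D$ and use the coordinates of the definition. In $D\cap B(0,2r_0)$ the function $s=w_n+\Psi(w)$ satisfies $r\omega(r)\le s\le2r$ and $|\nabla s|\ge1/2$. Hence $\omega(s)/s\ge\omega(r)/(2r)$. Since $h$ is harmonic and $K$-qc,
\begin{align*}
\Delta(\chi_-\circ s\circ h)&=\chi_-''\,|Dh^{\top}\nabla s|^2+\chi_-'\operatorname{tr}(Dh^{\top}D^2\Psi\,Dh)\\
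&\le\Lambda_h^2\,\frac{\omega(r)}r\Big(-\frac A{8K^2}+6n\Big)=0 .
\end{align*}
Let $c_0=r_0\omega(r_0)/4$. Put $\psi_b=\min\{\chi_-(s),c_0\}$ in $D\cap B(b,2r_0)$, and $\psi_b=c_0$ in the rest of $D$. Then $\psi_b=c_0$ outside $B(b,r_0)$, so $u_b=\psi_b\circ h$ is positive and superharmonic in $\Omega$. Also $u_b\le2|h-b|$. On each compact subset of $\Omega$ the function $u_b$ has a positive lower bound independent of $b$.

Let $d_\Omega(x)<r_0$, and use the coordinates at a nearest boundary point, so that $x=(0,\dots,0,d_\Omega(x))$. Put $\tilde s(\zeta)=\zeta_n-\Psi(\zeta)$ and $U=\{\tilde s>0,\ |\zeta|<r_0\}\subset\Omega$. The same computation, with the identity in place of $h$, shows that $\chi_+(\tilde s)$ is subharmonic in $U$. It vanishes on $\partial U$ except on the cap $|\zeta|=r_0$. This cap lies in a compact subset of $\Omega$ independent of $x$. By the maximum principle $\chi_+(\tilde s)\preceq u_b$ in $U$, uniformly in $x$ and $b$. Since $\tilde s(x)\ge d_\Omega(x)/2$, we get $d_\Omega(x)\preceq|h(x)-b|$ for all $b\in\partial D$. For $d_\Omega(x)\ge r_0$ the claim follows by compactness.
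\end{proof}

The interior estimate adapts the normal family argument of \cite{BM2}.

\begin{lemma}\label{int}
Assume $(\Omega_{hqc})$ and let $\nu=\nu(n,K)$. If $|y-x|\le d_\Omega(x)/4$, then
\[
|h(y)-h(x)|\ge c(n,K)\,d_D(h(x))\big(|y-x|/d_\Omega(x)\big)^\nu .
\]
\end{lemma}

\begin{proof}
By (Q2) and scaling, it suffices to prove that $|f(x)|\ge c|x|^\nu$ for $|x|\le1/4$ whenever $f$ is a bounded harmonic $K$-qc embedding of $\B^n$ with $f(0)=0$ and $\max_{|x|=1/4}|f|=1$. Let $f=\sum f_l$ be the expansion into homogeneous harmonic polynomials. We claim that
\[
\sum_{l\le\nu}\|f_l\|^2_{L^2(S^{n-1})}\ge c(n,K)>0 .
\]
Otherwise, by (Q1), a sequence of such maps converges in $B(0,1/2)$ to a nonconstant $\eta$-quasisymmetric harmonic map $f$ with $\Lambda_f\le K\lambda_f$, whose first nonzero term $f_d$ has degree $d>\nu$. As $r\to0$, the maps $r^{-d}f(rx)$ converge to $f_d$, locally uniformly with their derivatives. So $f_d$ is injective by (Q1), and $\Lambda_{f_d}\le K\lambda_{f_d}$. Being open and homogeneous, it is onto. This contradicts the definition of $\nu$.

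By orthogonality, the mean of $|f|^2$ over $\{|x|=r\}$ is at least $cr^{2\nu}$. By (Q1), the values of $|f|$ on this sphere are comparable to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
(I) For $|x-y|\le d_\Omega(x)/4$, combine Proposition~\ref{dist} and Lemma~\ref{int}. Otherwise $\ell=|h(x)-h(y)|>c_1d_D(h(x))$ by (Q2). Join $w_0=h(x)$ to $h(y)$ in $D$ by a curve of length $\preceq\ell$. Let $w_{l+1}$ be the first point of the curve after $w_l$ at distance $c_1d_D(w_l)$ from $w_l$. The process stops at some $w_m$ with $|h(y)-w_m|\le c_1d_D(w_m)$. By (Q2) and Proposition~\ref{dist},
\[
|x-y|\preceq\sum_{l\le m}d_D(w_l)=c_1^{-1}\sum_{l<m}|w_{l+1}-w_l|+d_D(w_m)\preceq\ell+d_D(w_0)\preceq\ell .
\]

(II) Take a map $P$ of degree $\nu$ as in the definition of $\nu(n,K)$. By Proposition~\ref{hom}, $P(\B^n)$ has real-analytic boundary, and $|P(y)-P(0)|\preceq|y|^\nu$.

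(III) A homogeneous map of degree greater than one has a critical point at $0$. So $\nu=1$ for $n=2$ by Lewy's theorem, and for $n=3$ by Theorem~\ref{KZ} (after a reflection, if necessary). For $K<3$ use Proposition~\ref{hom}. The last assertion is Theorem~\ref{main}.
\end{proof}

\section{Further comments and related results}\label{s5}

With more room the construction becomes symmetric and works for arbitrarily large degrees. It shows that the exponent in Theorem~\ref{lower} cannot in general be chosen independently of $K$.

\begin{proposition}
For every positive multiple $m$ of $4$ there is a harmonic regular map of $\R^{24}$ of degree $m+1$. Hence $\nu(24,K)\to\infty$ as $K\to\infty$.
\end{proposition}

\begin{proof}
The Hopf map $X\mapsto(2q,|X'|^2-|X''|^2)\in\R^5$ has harmonic coordinates whose gradients are orthogonal and of equal length. So it pulls harmonic functions back to harmonic functions. Write $(\zeta,v)\in\mathbb C\times\R^3=\R^5$, and let $R_m$ be the harmonic completion of $|v|^{m/2}$ in $\re\zeta$. The pull-back $\phi_m$ of $R_mi+\zeta^{m/2}j$ is harmonic, purely imaginary and nonzero off the origin. It satisfies $\phi_m(\lambda X)=|\lambda|^m\phi_m(X)$.

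On $(\HH^2)^3$, with indices modulo $3$ and $r_l=|x_l|$, put
\[
Q_l=\big(r_l^m+T\phi_m(x_{l+1})+T^{-2}r_{l+2}^m\big)x_l,\qquad\mu_l=r_l^m+Tr_{l+1}^m+T^{-2}r_{l+2}^m .
\]
Complete the first term in a coordinate of $x_{l+1}$, and the last term as in (c) of Subsection~\ref{ss16}. Define $\A$ by \eqref{defA} with $\tau=0$. By Young's inequality the corrections contribute $O(T^{-2/m})$. As before, it suffices to show that each limit $\A^\infty$ is injective. Its diagonal blocks are invertible as in Step 1.

Suppose that a term with $T^{-2}$ survives, say $\mu_1\preceq T^{-2}r_3^m$. Then $r_1^m+r_2^m\preceq T^{-2}r_3^m$. So $\A^\infty_{31}$, $\A^\infty_{32}$ and $\A^\infty_{21}$ vanish, and $\A^\infty$ is triangular. Otherwise $\A^\infty w=0$ reads
\[
\big(\alpha_l+\gamma_l\phi_m(e_{l+1})\big)w_l+\big(m\alpha_l\rho_l+\gamma_lD\phi_m(e_{l+1})w_{l+1}\big)e_l=0,
\]
with $\alpha_l,\gamma_l\ge0$ and $\alpha_l+\gamma_l=1$. Thus $w_l\in\HH e_l$, and so $D\phi_m(e_l)w_l=m\rho_l\phi_m(e_l)$. As in \eqref{rho3} we get $\rho_l=-m\theta_l\rho_{l+1}$ with $\theta_l\ge0$. Going around the cycle gives $(1+m^3\theta_1\theta_2\theta_3)\rho_l=0$. So all $\rho_l$ vanish, and $w=0$.
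\end{proof}

Theorem~\ref{main} has two further consequences for $n\ge16$. First, hqc mappings need not be bi-Lipschitz in the quasihyperbolic metric. They are so in the plane, and Manojlovi\'c \cite{M} asked about higher dimensions. Second, an entire harmonic quasiregular mapping need not be affine, in contrast with the Liouville theorem of \cite{KZ} in $\R^3$.

Restricting $P$ to $P^{-1}(\B^n)$ gives a counterexample with a real-analytic source whose target is the ball. So convexity of the target does not restore the co-Lip property. Our construction does not give a counterexample in which both domains are balls.

\begin{thebibliography}{99}
\bibitem{AM} K. Astala, V. Manojlovi\'c, \emph{Pavlovi\'c's theorem in space}, arXiv:1410.7575.
\bibitem{BM} V. Bo\v zin, M. Mateljevi\'c, \emph{Quasiconformal and HQC mappings between Lyapunov Jordan domains}, arXiv:1805.04313.
\bibitem{BM2} V. Bo\v zin, M. Mateljevi\'c, \emph{Bounds for Jacobian of harmonic injective mappings in $n$-dimensional space}, arXiv:1502.00457.
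\bibitem{GK} A. Gjokaj, D. Kalaj, \emph{Lipschitz regularity of harmonic quasiconformal maps between Lyapunov domains in $\R^n$}, arXiv:2602.05436.
\bibitem{H} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.
\bibitem{K} D. Kalaj, \emph{Harmonic mappings and distance function}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 669--681.
\bibitem{KZo} D. Kalaj, D. Zhong, \emph{Local and global invertibility of pluriharmonic mappings}, arXiv:2608.11948.
\bibitem{KZ} D. Kalaj, J.-F. Zhu, \emph{A Lewy theorem for harmonic quasiregular mappings in three-space}, arXiv:2607.04720.
\bibitem{L} H. Lewy, \emph{On the non-vanishing of the Jacobian in certain one-to-one mappings}, Bull. Amer. Math. Soc. 42 (1936), 689--692.
\bibitem{M} V. Manojlovi\'c, \emph{Moduli of continuity of quasiregular mappings}, arXiv:0808.3241.
\bibitem{P} M. Pavlovi\'c, \emph{Boundary correspondence under harmonic quasiconformal homeomorphisms of the unit disk}, Ann. Acad. Sci. Fenn. Math. 27 (2002), 365--372.
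\bibitem{V} J. V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.
\bibitem{W} J. C. Wood, \emph{Lewy's theorem fails in higher dimensions}, Math. Scand. 69 (1991), 166.
\bibitem{ZW} D. Zhong, Z.-G. Wang, \emph{An all-dimensional Lewy theorem for pluriharmonic mappings via Milnor monodromy}, arXiv:2609.31212.
\end{thebibliography}
\end{document}
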